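# A commutator proof of the structure theorem for solvable groups acting on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brum, Matte Bon, Rivas and Triestino proved that a minimal action of a finitely generated virtually solvable group $G$ on the line is either conjugate to an affine action, or laminar and horograded by a minimal or cyclic action of $G/\mathrm{Fit}(G)$. Their proof takes successive quotients of directed real trees. We give a short elementary proof in which the horograding is obtained in one step, from an observation about commutators. We also give a direct proof of their application to $C^1$ actions.

## 1. Introduction

All actions on intervals are by orientation-preserving homeomorphisms. An action on $\mathbb R$ is *minimal* if every orbit is dense, and *cyclic* if its image is the group of integer translations.

A *lamination* is a non-empty family $\mathcal L$ of bounded open intervals $(u,v)$, called *leaves*, such that any two leaves are nested or disjoint, and $\mathcal L$ is closed in $\{(u,v)\in\mathbb R^2:u<v\}$. It is *covering* if its leaves cover $\mathbb R$. An action of $G$ is *laminar* if it preserves a covering lamination.

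Let $j$ be a second action of $G$ on $\mathbb R$, without global fixed points. A laminar action is *horograded* by $j$ if there are an invariant covering lamination $\mathcal L$ and a map $\mathfrak h\colon\mathcal L\to\mathbb R$ such that, for all $I,J\in\mathcal L$ and $g\in G$,

$$I\subseteq J\ \Longrightarrow\ \mathfrak h(I)\le \mathfrak h(J),\qquad \mathfrak h(gI)=j(g)(\mathfrak h(I)).\tag{1}$$

The *Fitting subgroup* $\mathrm{Fit}(G)$ is the subgroup generated by the nilpotent normal subgroups of $G$. The main theorem of [4], stated in §1.3 there, is the following.

**Theorem 1 (Brum–Matte Bon–Rivas–Triestino).** *Let a finitely generated virtually solvable group $G$ act minimally on $\mathbb R$. Then either the action is conjugate to an affine action, or it is laminar and horograded by a minimal or cyclic action that factors through $G/\mathrm{Fit}(G)$.*

### Previous work

Plante [10] gave conditions under which actions of solvable groups are semi-conjugate to affine actions, and constructed an action of $\mathbb Z\wr\mathbb Z$ that is not. The alternative "affine or laminar" is [3, Theorem 8.3.8]. The main difficulty in Theorem 1 is the horograding.

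The only previous proof I know is the one in [4]. (The later paper [2] uses laminar actions to study a different question, the Borel complexity of conjugacy.) That proof occupies much of Sections 3–5 of [4] and has four stages.

1. Pass to a minimal sublamination and turn it into a directed real tree, treating the discrete and non-discrete cases separately.
2. Show that non-trivial normal subgroups are focal or horocyclic, and that nilpotent ones are horocyclic.
3. Divide the tree by a horocyclic subgroup and repair the quotient, which need not be a tree.
4. Repeat, by induction on the virtual Fitting length, until the tree is a line.

### What is new

We replace these stages by the argument of Section 3. Its key is Lemma 5: if a group can expand any leaf over any other, then any two leaves can be made nested by a single commutator. We descend the derived series modulo $\mathrm{Fit}(G)$ to the first term $N$ that no longer has this expansion property. Inclusion modulo $N$ is then a non-trivial *total* preorder on the leaves, and this preorder is the horograding.

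The idea of dividing by a normal subgroup comes from [4]. Here it is done once, with no trees, no minimal laminations and no case distinction. The argument applies to every invariant lamination, and to any locally nilpotent normal subgroup in place of $\mathrm{Fit}(G)$.

Sections 2 and 4 contain known arguments, written out so that the proof of Theorem 1 is complete. Section 5 is not needed for Theorem 1. It shortens the proof of the $C^1$ theorem of [4].

We assume no result of [3] or [4]. We use three textbook facts.

- **Fitting.** A product of two nilpotent normal subgroups is nilpotent. Hence $\mathrm{Fit}(G)$ is locally nilpotent, that is, its finitely generated subgroups are nilpotent.
- **Cantor.** A non-empty countable dense total order without endpoints is isomorphic to $\mathbb Q$.
- **Amenability.** A virtually solvable group acting on the circle preserves a Borel probability measure.

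## 2. From ordered sets to the line

If an action on $\mathbb R$ has no global fixed point, then every orbit is unbounded in both directions, because a finite supremum or infimum would be fixed. We use this throughout.

The next lemma combines dynamical realization with the existence of minimal sets. Both are standard; see [8, Chapter 2].

**Lemma 2.** *Let a finitely generated group $\Gamma$ act by order automorphisms on a non-empty totally ordered set $X$. Suppose that for all $x,y\in X$ there is $g\in\Gamma$ with $gx>y$. Then there are a minimal or cyclic action of $\Gamma$ on $\mathbb R$ and a non-decreasing equivariant map $X\to\mathbb R$.*

*Proof.* Let $\Omega\subseteq X$ be an orbit. It is countable, and has points strictly above and strictly below any point of $X$. Order $\Omega\times\mathbb Q$ lexicographically and identify it with $\mathbb Q$. The action of $\Gamma$ on the first factor extends to an action on $\mathbb R$ without global fixed points. The map
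$$X\to\mathbb R,\qquad x\mapsto\sup\{(\omega,r)\in\Omega\times\mathbb Q:\omega\le x\}$$
is well defined, non-decreasing and equivariant. It remains to map this line to a minimal or cyclic one.

Let $S$ be a finite symmetric generating set. Every orbit contains points $t\le 0<st$ with $s\in S$, so it meets the compact interval $[0,\max_{s\in S}s(0)]$. By compactness and Zorn's lemma there is a minimal non-empty closed invariant set $\Lambda$. Its set of accumulation points is either empty or all of $\Lambda$.

In the first case $\Lambda\cong\mathbb Z$, and $t\mapsto\max(\Lambda\cap(-\infty,t])$ is a non-decreasing equivariant map to a cyclic action. In the second case, collapse the closure of each component of $\mathbb R\setminus\Lambda$ to a point. The quotient is a line, and the induced action is minimal because $\Lambda$ maps onto it. ∎

## 3. The horograding

**Proposition 3.** *Let a finitely generated virtually solvable group $G$ act minimally on $\mathbb R$, preserving a lamination $\mathcal L$. Let $F$ be a locally nilpotent normal subgroup. Then $\mathcal L$ is covering, and there are a minimal or cyclic action $j$ of $G$, trivial on $F$, and a map $\mathfrak h\colon\mathcal L\to\mathbb R$ satisfying (1).*

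We keep these hypotheses throughout the section. Call a subgroup $H\le G$ *focal* if for all leaves $I,J$ there is $h\in H$ with $hI\supseteq J$.

**Lemma 4** (compare [3, Proposition 8.1.15]). *Every compact interval lies in a $G$-translate of any given leaf. Every finite-index subgroup of $G$ is focal.*

*Proof.* By minimality, the translates of a leaf $I$ cover $\mathbb R$. Cover a compact interval by finitely many of them. The maximal members of this finite cover are pairwise disjoint, so by connectedness one of them contains the interval.

Now let $G=t_1H\cup\dots\cup t_rH$, and let $I,J$ be leaves. Choose $g\in G$ with $gI\supseteq t_1J\cup\dots\cup t_rJ$. Writing $g=t_ih$ with $h\in H$, we get $hI\supseteq J$. ∎

In particular $\mathcal L$ is covering, and any two leaves lie in a common leaf.

**Lemma 5 (the commutator lemma).** *If $H$ is focal, then for any leaves $I,J$ there is $c\in[H,H]$ such that $cI$ and $J$ are nested.*

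*Proof.* Choose a leaf $K\supseteq I\cup J$ and elements $a,b\in H$ with $aI\supseteq K$ and $bJ\supseteq K$. Then
$$baI\supseteq bJ\supseteq K\qquad\text{and}\qquad abJ\supseteq aI\supseteq K.$$
The leaves $baI$ and $abJ$ meet, so they are nested. Take $c=(ab)^{-1}ba$. ∎

The next proof is ping-pong, combined with a classical semigroup law for nilpotent groups due to Mal'cev and Neumann–Taylor (see [9]).

**Lemma 6.** *A focal subgroup $H$ is not locally nilpotent.*

*Proof.* Take a leaf $I=(u,v)$ and $g\in G$ with $gu>v$. Then $J=gI$ is disjoint from $I$. Choose a leaf $K\supseteq I\cup J$ and elements $a_1,b_1\in H$ with $a_1K\subseteq I$ and $b_1K\subseteq J$. Put
$$a_{n+1}=a_nb_n,\qquad b_{n+1}=b_na_n.$$
Inductively $a_nK\subseteq I$ and $b_nK\subseteq J$, so $a_n\ne b_n$.

Let $\gamma_1\supseteq\gamma_2\supseteq\cdots$ be the lower central series of $\gamma_1=\langle a_1,b_1\rangle$. Two elements that agree modulo $\gamma_n$ commute modulo $\gamma_{n+1}$. By induction, $a_n$ and $b_n$ therefore agree modulo $\gamma_n$. So no $\gamma_n$ is trivial. ∎

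*Proof of Proposition 3.* Let $G_0$ be a solvable normal subgroup of finite index, with derived series $G_0^{(i)}$. Consider the normal subgroups
$$H_i=G_0^{(i)}F$$
of $G$. They satisfy $[H_i,H_i]\subseteq H_{i+1}$. The first, $H_0$, is focal by Lemma 4. The last is $F$, which is not focal by Lemma 6. Choose $i$ such that $H_i$ is focal and $N=H_{i+1}$ is not. Define
$$I\preceq J\quad\Longleftrightarrow\quad I\subseteq nJ\ \text{ for some }n\in N.$$

This is a preorder on $\mathcal L$ extending inclusion. It is $G$-invariant because $N$ is normal, and it is total by Lemma 5 applied to $H_i$.

Let $X$ be the totally ordered set obtained by identifying $I$ and $J$ whenever $I\preceq J\preceq I$. The group $G$ acts on $X$, and $N$ acts trivially. Since $N$ is not focal, $X$ contains two points $p<q$. Since $G$ is focal, for any $x,y\in X$ there are $g,g'\in G$ with $gx\ge q$ and $g'p\ge y$. Hence
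$$g'gx\ge g'q>g'p\ge y.$$

So Lemma 2 applies to $G/N$. It gives a minimal or cyclic action $j$, trivial on $N\supseteq F$, and a non-decreasing equivariant map $X\to\mathbb R$. The composition $\mathfrak h\colon\mathcal L\to X\to\mathbb R$ satisfies (1). ∎

## 4. Affine or laminar

The following argument is essentially that of [3, Theorem 8.3.8]. Its second case goes back to Plante [10].

**Proposition 7.** *A minimal action of a virtually solvable group $G$ on $\mathbb R$ either preserves a lamination or is conjugate to an affine action.*

*Proof.* Replace $G$ by its image, which is infinite. Let $A$ be the last non-trivial derived subgroup of a solvable normal subgroup of finite index. Then $A$ is abelian and normal in $G$. Its set of global fixed points is closed, $G$-invariant and proper, hence empty.

**Case 1: some $a\in A\setminus\{1\}$ has a fixed point.** The set $\mathrm{Fix}(a)$ is $A$-invariant, so it is unbounded in both directions. Thus any component $I$ of its complement is bounded.

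Suppose that two translates $gI=(u,v)$ and $g'I=(u',v')$ cross, say $u<u'<v<v'$. The elements $b=gag^{-1}$ and $b'=g'ag'^{-1}$ commute. Since $b'$ fixes $u'$, it fixes all the points $b^nu'$ with $n\in\mathbb Z$, and hence their supremum $v$. But $b'$ has no fixed point in $g'I$, a contradiction.

Crossing is an open condition, so the closure of the orbit of $I$ is an invariant lamination.

**Case 2: $A$ acts freely.** Fix $z\in A\setminus\{1\}$. Its centralizer $C\supseteq A$ preserves a probability measure on the circle $\mathbb R/\langle z\rangle$. This lifts to a non-zero $C$-invariant Radon measure $\mu$ on $\mathbb R$. Define a non-decreasing function $f$ by $f(0)=0$ and $f(y)-f(x)=\mu([x,y))$ for $x\le y$.

For $a\in A$, the number $\tau(a)=f(ax)-f(x)$ does not depend on $x$, so $\tau\colon A\to\mathbb R$ is a homomorphism. If $a\ne1$, the half-open intervals between consecutive points $a^nx$ tile $\mathbb R$ and have equal measure. So $\tau(a)$ is non-zero and has the sign of $ax-x$. Thus $\tau$ is injective, and $G$ acts on $\tau(A)$, through conjugation, by increasing automorphisms.

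We claim that $f$ is continuous and that for each $g\in G$ there is $\lambda_g>0$ with
$$f(gy)-f(gx)=\lambda_g\,\bigl(f(y)-f(x)\bigr)\qquad\text{for all }x,y.\tag{2}$$

If $\tau(A)$ is cyclic, its only increasing automorphism is the identity. So $C=G$, and (2) holds with $\lambda_g=1$. An atom of $\mu$ would give a dense orbit of atoms of equal mass, which is impossible for a Radon measure. So $f$ is continuous.

Otherwise $\tau(A)$ is dense. Then the monotone function $f$ has dense image, so it is continuous. Moreover
$$f(y)-f(x)=\sup\{\tau(a):a\in A,\ ax\le y\}.$$
Indeed, $ax\le y$ implies $\tau(a)\le f(y)-f(x)$, while $\tau(a)<f(y)-f(x)$ implies $ax<y$. An increasing automorphism of a subgroup of $\mathbb R$ is multiplication by a positive constant, so $\tau(gag^{-1})=\lambda_g\tau(a)$. Since $ax\le y$ is equivalent to $(gag^{-1})gx\le gy$, we obtain (2). This proves the claim.

By (2), the support of $\mu$ is $G$-invariant, hence equal to $\mathbb R$. So $f$ is strictly increasing. It is onto because $f(z^n(0))=n\tau(z)$. Thus $f$ is a homeomorphism, and (2) says that it conjugates every $g\in G$ to an affine map. ∎

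**Proof of Theorem 1.** If the action is not conjugate to an affine action, it preserves a lamination by Proposition 7. Apply Proposition 3 with $F=\mathrm{Fit}(G)$. ∎

## 5. Complement: $C^1$ actions

The first application of Theorem 1 in [4] is the following. A *semi-conjugacy* is a monotone equivariant map.

**Theorem 8 (Brum–Matte Bon–Rivas–Triestino).** *Let $\varphi$ be an action of a finitely generated virtually solvable group $G$ by $C^1$ diffeomorphisms of $[0,1]$, with no global fixed point in $(0,1)$. Then there is a semi-conjugacy from the action on $(0,1)$ to an affine action on $\mathbb R$ without global fixed points. If the affine action has non-abelian image, the semi-conjugacy is a homeomorphism.*

The proof in [4] uses Theorem 1, a classification of the actions of $\mathbb Z\wr\mathbb Z$ and the Muller–Tsuboi conjugation trick. It quotes the last assertion from [1]. We need only Lemmas 2 and 4, Proposition 7, and one estimate that yields both assertions. The estimate is a form of the counting argument of Cantwell and Conlon [5], as developed in [7, 6, 1, 4].

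Suppose that $G$ acts minimally on $\mathbb R$ and that $\pi\colon(0,1)\to\mathbb R$ is non-decreasing and equivariant. Its image is dense, so $\pi$ is continuous and onto. The probability measure $m(E)=\mathrm{Leb}(\pi^{-1}E)$ is positive on non-empty open intervals, and $\pi$ is a homeomorphism exactly when $m$ has no atoms.

Put $\kappa(g)=\min\varphi(g)'>0$ and $\chi(g)=\varphi(g)'(1)$. The map $\chi$ is a homomorphism. For every Borel set $E$,
$$m(gE)\ge\kappa(g)\,m(E).\tag{3}$$
Given $g$ and $\theta\in(0,1)$, continuity of $\varphi(g)'$ at $1$ gives, for all sufficiently large $x_0$,
$$m(gE)\ge\theta\,\chi(g)\,m(E)\qquad\text{whenever }E\subseteq[x_0,\infty).\tag{4}$$

Let $A$ be a normal subgroup of $G$ that acts on $\mathbb R$ through a non-trivial abelian group. As in Proposition 7, such subgroups exist and have no global fixed point.

**Lemma 9.** *Let $a\in A$ satisfy $\chi(a)=1$, and let $s\in G$ satisfy $sx\le x$ for arbitrarily large $x$. Fix an integer $q\ge2$, and let $W_n$ be the set of the $q^n$ words*
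$$sa^{k_1}\,sa^{k_2}\cdots sa^{k_n}\,s^{-n},\qquad 0\le k_i<q.$$
*Let $B\subseteq\mathbb R$ be bounded. Suppose that, for each $n$, $E_n$ is a Borel set whose images $wE_n$, for $w\in W_n$, are pairwise disjoint subsets of $B$. Then $\limsup_n m(E_n)^{1/n}\le 1/q$.*

*Proof.* Fix $\theta\in(0,1)$. Choose $x_0$ with $sx_0\le x_0$ such that (4) holds for $a$, $s$ and $s^{-1}$. Choose $c\in A$ with $cB\subseteq[x_0,\infty)$. Each $w\in W_n$ represents an element of $A$, so it commutes with $c$ on $\mathbb R$.

Every terminal segment of $w$ equals, in $G$, an element $s^{-i}w'$ with $0\le i\le n$ and $w'\in W_n$. To obtain $w'$, restore the omitted letters $s^{\pm1}$ but not the omitted letters $a$. This segment therefore maps $cE_n$ onto
$$s^{-i}cw'E_n\subseteq s^{-i}[x_0,\infty)\subseteq[x_0,\infty).$$

So we may apply (4) one letter at a time. The word $w$ has at most $(q+1)n$ letters, and $\chi(w)=1$. Using also (3), we get
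$$m(wcE_n)\ge\theta^{(q+1)n}\kappa(c)\,m(E_n).$$
The $q^n$ sets $wcE_n=cwE_n$ are disjoint, so $q^n\theta^{(q+1)n}\kappa(c)\,m(E_n)\le1$. Take $n$-th roots, let $n\to\infty$, and then let $\theta\to1$. ∎

*Proof of Theorem 8.* Lemma 2, with $X=(0,1)$, gives a semi-conjugacy $\pi$ to a minimal or cyclic action. Cyclic actions are affine. By Proposition 7, the first assertion follows once we exclude a minimal action preserving a lamination. Suppose we have such an action.

Every $g\in G$ has a fixed point in $\mathbb R$. Indeed, a leaf containing $0$ and $g(0)$ meets its image, so $g$ or $g^{-1}$ maps its closure into itself. For $a\in A$, the set $\mathrm{Fix}(a)$ is $A$-invariant, hence unbounded in both directions. The points $\max\pi^{-1}(x)$ with $x\in\mathrm{Fix}(a)$ are fixed by $\varphi(a)$ and accumulate at $1$. So $\chi(a)=1$.

We claim that there is a leaf $I$ with the following property: every bounded set is mapped into $I$ by some $s\in G$ such that $sx\le x$ for arbitrarily large $x$.

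If every element of $G$ has arbitrarily large fixed points, any leaf works, by Lemma 4. Otherwise some $t\in G$ satisfies $tx<x$ on a half-line $[x_1,\infty)$. Let $I$ be a leaf containing $x_1$ and a fixed point $p$ of $t$. Any bounded set lies in a leaf $J\supseteq I$, and $t^n(\sup J)<x_1$ for some $n\ge1$. The leaf $t^nJ$ contains $p$ but not $x_1$, so $t^nJ\subseteq I$. Taking $s=t^n$ proves the claim.

Choose $a\in A$ with $a(\inf I)>\sup I$. The intervals $a^kI$, for $k\ge0$, are pairwise disjoint. Their union is bounded, because $a$ has arbitrarily large fixed points. Choose $s$ as in the claim, mapping this union into $I$. Then the $sa^kI$ are pairwise disjoint subintervals of $I$. Hence, for each $n$, so are the intervals $sa^{k_1}\cdots sa^{k_n}I$.

Lemma 9 therefore applies to $E_n=s^nI$ for every $q$. But $m(E_n)\ge\kappa(s)^nm(I)$ by (3). This gives $\kappa(s)\le1/q$ for every $q$, a contradiction.

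For the last assertion, let $\pi$ be a semi-conjugacy to a non-abelian affine action. Reversing $\mathbb R$ if necessary, we may assume that $\pi$ is non-decreasing. Take $A=[G,G]$, which acts by translations and lies in $\ker\chi$. Choose $a\in A$ translating by some $\alpha\ne0$, and $s\in G$ of slope $\rho\le1/2$. The elements $s^ias^{-i}$ are arbitrarily small translations, so the action is minimal.

For $q=2$, the words in $W_n$ translate by the $2^n$ distinct numbers $\alpha\sum_{i=1}^n k_i\rho^i$, all of absolute value at most $|\alpha|$. Lemma 9 with $E_n=\{x\}$ now gives $m(\{x\})=0$ for every $x\in\mathbb R$. So $\pi$ is a homeomorphism. ∎

## References

1. C. Bonatti, I. Monteverde, A. Navas, C. Rivas, *Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups*, Math. Z. 286 (2017), 919–949.
2. J. Brum, M. Gilabert Vio, N. Matte Bon, *Groups with classifiable actions on the line*, arXiv:2605.13406.
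3. J. Brum, N. Matte Bon, C. Rivas, M. Triestino, *Locally moving groups and laminar actions on the line*, arXiv:2104.14678. Numbering as cited in [4].
4. J. Brum, N. Matte Bon, C. Rivas, M. Triestino, *Solvable groups and affine actions on the line*, J. Éc. polytech. Math. 12 (2025), 23–69; arXiv:2209.00091.
5. J. Cantwell, L. Conlon, *An interesting class of $C^1$ foliations*, Topology Appl. 126 (2002), 281–297.
6. N. Guelman, I. Liousse, *$C^1$-actions of Baumslag–Solitar groups on $S^1$*, Algebr. Geom. Topol. 11 (2011), 1701–1707.
7. A. Navas, *A finitely generated, locally indicable group with no faithful action by $C^1$ diffeomorphisms of the interval*, Geom. Topol. 14 (2010), 573–584.
8. A. Navas, *Groups of Circle Diffeomorphisms*, University of Chicago Press, 2011.
9. B. H. Neumann, T. Taylor, *Subsemigroups of nilpotent groups*, Proc. Roy. Soc. London Ser. A 274 (1963), 1–4.
10. J. F. Plante, *Solvable groups acting on the line*, Trans. Amer. Math. Soc. 278 (1983), 401–414.
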